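\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pt}{\partial}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Failure of scattering by weak compactness]{A weak compactness proof of the failure of scattering to solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy and Nakanishi showed that a solution of a long-range nonlinear Schr\"odinger equation with a potential cannot split asymptotically into a localized wave and a nonzero free wave. We give a short proof that covers power and Hartree nonlinearities at once. A weak limit of the rescaled equation reads $W\hat v_+=0$, where $v_+$ is the scattering state, and Fatou's lemma shows that $W>0$ wherever $\hat v_+\neq0$.
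\end{abstract}

\maketitle

\section{Introduction}

This note concerns solutions $u:[0,\infty)\times\R^d\to\C$, $d\ge1$, of
\begin{equation}\label{nls}
i\pt_t u+\Delta u=Vu+\mu N(u)u,
\end{equation}
where the self-interaction is of power or Hartree type:
\begin{equation}\label{N}
N(u)=|u|^p\qtq{or}N(u)=|x|^{-\gamma}*|u|^2,\qquad \gamma:=\tfrac{dp}{2}.
\end{equation}
The interaction is long-range when $\gamma\le1$. The complex potential $V=V(t,x)$ is subject to
\begin{equation}\label{V}
V\in L^\infty(\R;L^a+L^b),\qquad 2<a<\tfrac2p,\qquad
\begin{cases} b=\frac d2&(d\ge3),\\ 1<b<2&(d=2),\\ b=1&(d=1).\end{cases}
\end{equation}
For $d=1$, the space $L^1$ in \eqref{V} is enlarged to the space $\M$ of finite complex measures, so that delta potentials are allowed.

For $V=0$, the absence of asymptotically free solutions in the long-range case goes back to \cite{Strauss,Glassey,Barab}; see also \cite{HT} and \cite[Section~7.5]{Cazenave}. Murphy and Nakanishi \cite{MN} proved that a free wave is excluded even when it is accompanied by solitons or other localized waves. Our aim is a simpler proof of their theorem.

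\begin{theorem}[{\cite[Theorem~1.1]{MN}}]\label{T1}
Assume \eqref{N} and \eqref{V}, with $0<p<1$, $p\le\frac2d$ and $\mu\in\C\setminus\{0\}$. Let $v_+\in L^2$, and let $l\in L^\infty((0,\infty);L^2\cap L^q)$ with $q<2$. If a forward-global solution of \eqref{nls} satisfies
\begin{equation}\label{dec}
\lim_{t\to\infty}\|u(t)-l(t)-e^{it\Delta}v_+\|_{L^2}=0,
\end{equation}
then $v_+=0$.
\end{theorem}

Solutions are understood as in \cite{MN}; the class is recalled in Section~\ref{S:pre}.

The proof in \cite{MN}, like its adaptation to star graphs in \cite{AIM}, follows Glassey's method \cite{GlasseyKG}. One pairs $u$ with a free wave $w$, finds the asymptotics of $\langle N(u)u,w\rangle$, and chooses $w$ so that the leading term is not integrable in time. The two nonlinearities are analyzed separately. The Hartree case is the harder one, because $l$ contributes to the leading term. It is handled by decoupling the densities of $l$ and of the free wave, estimating in Lorentz spaces, and building $w$ from a truncation of $\hat v_+$.

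Our observation is that the leading term need not be found. We regard $N(u)$ as a nonnegative potential. After rescaling it is locally bounded in $L^a$, so a subsequence has a weak limit $W$, and the equation degenerates to $W\hat v_+=0$. Whatever $l$ contributes to $W$, Fatou's lemma gives $W\ge N(\hat v_+)$, and this forces $v_+=0$. There is thus no wave $w$ to construct or estimate, no difference estimate for the nonlinearity, no decoupling, and no use of Lorentz spaces. One argument serves both nonlinearities, and both $p<\frac2d$ and $p=\frac2d$.

Several ingredients are borrowed. The pseudoconformal variables were used for scattering problems in \cite{TY} and \cite[Section~7.5]{Cazenave}. Testing the equation against a fixed function in these variables is a form of Glassey's pairing, and is close to the wave packet method of \cite{IT}. From \cite{MN} we take the facts that $l$ tends to zero in $L^q$ in these variables, that its contribution to the Hartree potential has a favorable sign, and that local Strichartz bounds suffice for the singular part of $V$.

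The same rescaling also gives the endpoint result of \cite{MN}, without the covering argument used there.

\begin{theorem}[{cf.~\cite[Theorem~1.2]{MN}}]\label{T2}
Let $d\le2$, $N(u)=|u|$, $\mu\in\C\setminus\{0\}$ and $V\in L^\infty_tL^2_x$. Let a forward-global solution of \eqref{nls} satisfy \eqref{dec}, with $l$ and $v_+$ as in Theorem~\ref{T1}. If some finite measure $\nu$, singular with respect to Lebesgue measure, satisfies
\begin{equation}\label{nu}
\limsup_{t\to\infty}\int t^d\bigl(|l(t,tx)|^2+|V(t,tx)|^2\bigr)\varphi(x)\,dx\le\int\varphi\,d\nu
\end{equation}
for all $0\le\varphi\in C_c(\R^d)$, then $v_+=0$.
\end{theorem}

Section~\ref{S:pre} contains the change of variables and the notion of solution. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S:T1} and~\ref{S:T2}, respectively.

\section{Preliminaries}\label{S:pre}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$ (the total variation, for a measure and $r=1$), $r'$ for the conjugate exponent, and $\D'$ for distributions. The Fourier transform is $\F f(\xi)=\hat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$.

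The only estimate we need for $N$ is
\begin{equation}\label{Nbd}
\|N(f)\|_{L^a+L^\infty}\le C(1+\|f\|_2^2).
\end{equation}
It holds because $a<\frac2p$ implies both $|f|^p\le1+|f|^{2/a}$ and $|x|^{-\gamma}\in L^a+L^\infty$.

For a function or measure $f(t)$ depending on $t>0$, put
\[
\tilde f(t,y)=(2it)^{\frac d2}e^{-it|y|^2}f(t,2ty).
\]
Then
\begin{equation}\label{scale}
\|\tilde f(t)\|_r=(2t)^{\frac d2-\frac dr}\|f(t)\|_r,
\end{equation}
and, for either choice of $N$, the chain rule turns \eqref{nls} into
\begin{equation}\label{pc}
i\pt_t\tilde u+(2t)^{-2}\Delta\tilde u=\widetilde{Vu}+\mu(2t)^{-\gamma}N(\tilde u)\tilde u.
\end{equation}
Since $e^{it\Delta}$ is convolution with $(4\pi it)^{-d/2}e^{i|x|^2/4t}$, the transform of $e^{it\Delta}v_+$ is $\F[e^{i|x|^2/4t}v_+]$. This tends to $\hat v_+$ in $L^2$ by Plancherel's theorem and dominated convergence. Hence \eqref{dec} and \eqref{scale} give
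\begin{equation}\label{conv}
\|\tilde u(t)-\tilde l(t)-\hat v_+\|_2\to0\qtq{and}\|\tilde l(t)\|_q\to0\qtq{as}t\to\infty.
\end{equation}

As in \cite[Section~2]{MN}, solutions belong to the class of the $L^2$ local theory \cite{Tsutsumi,Cazenave}. That is, $u\in C([0,\infty);L^2)$ solves \eqref{nls} in $\D'$, and its Strichartz norms on $(t_0,t_0+T)$ are at most $C\|u(t_0)\|_2$, where $T>0$ depends only on the equation and on an upper bound for $\|u(t_0)\|_2$. The Strichartz norms are those of $L^m_tL^r_x$ with $\frac2m+\frac dr=\frac d2$, $m,r\ge2$ and $(m,r)\ne(2,\infty)$. When $d=1$, the function $u(t)$ is continuous for a.e.\ $t$, so that $Vu$ is defined.

A solution satisfying \eqref{dec} is bounded in $L^2$. For $d\le 3$ we may take $r=b'$, and covering $(n,2n)$ by $O(n)$ intervals of length $T$ gives
\begin{equation}\label{avg}
\int_1^2\|u(nt)\|_{b'}\,dt\le C\qquad(n\ge1,\ d\le3).
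\end{equation}
This is all we use from the local theory. It is not needed if $d\ge4$ or $V\in L^\infty_tL^a_x$.

\begin{remark}
For completeness we recall, for $d\le3$, when the uniformity in $t_0$ follows from mere local finiteness of the Strichartz norms. Let $r=2b'$, $m=\frac{4b}d$ and $I=(t_0,t_0+T)$. The Strichartz estimate \cite{KT} states that
\[
\|u\|_{L^m_IL^r}\le C\|u(t_0)\|_2+C\|(i\pt_t+\Delta)u\|_{L^1_IL^2+L^{m'}_IL^{r'}},
\]
with $C$ independent of $I$; for $d=1$ it extends to measures by mollification. If $u$ is bounded in $L^2$, then \eqref{Nbd} gives $V+\mu N(u)=P_1+P_2$ with $P_1\in L^\infty_{t,x}$ and $P_2\in L^\infty_tL^b_x$. By H\"older's inequality,
\[
\|u\|_{L^m_IL^r}\le C(1+T\|P_1\|_{L^\infty_{t,x}})\|u\|_{L^\infty_tL^2}+CT^{1-\frac d{2b}}\|P_2\|_{L^\infty_tL^b}\|u\|_{L^m_IL^r}.
\]
For $d\le2$ the last term is absorbed when $T$ is small, and \eqref{avg} follows since $2\le b'\le r$. For $d=3$ it is absorbed when $P_2$ can be chosen small, for instance when the $L^{3/2}$ part of $V$ is a fixed or moving profile.

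For a general $V\in L^\infty_tL^{3/2}(\R^3)$, the uniformity has to be read as part of the notion of solution, both here and in \cite{MN}, whose proof uses the same bound. Indeed, let $\rho=e^{-t}$ and $h=(|x|^2+\rho^2)^{-1/2}$. Then $u=e^{it-|x|}h$ is bounded in $L^2(\R^3)$ and solves the power-type equation with $V=\rho^2h^2(i-2|x|^{-1}-3h^2)-\mu|u|^p$, which obeys \eqref{V} for $t\ge0$; yet $\|u(t)\|_3\to\infty$.
\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{S:T1}

We rescale the time interval $(n,2n)$ to $(1,2)$ and let $n\to\infty$ in \eqref{pc}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix a ball $B\subset\R^d$, let $Q=(1,2)\times B$, and set
\[
v=\hat v_+,\qquad u_n(t,y)=\tilde u(nt,y),\qquad g_n(t,y)=n^\gamma\,\widetilde{Vu}(nt,y).
\]
Equation \eqref{pc} becomes
\begin{equation}\label{eqn}
\mu(2t)^{-\gamma}N(u_n)u_n+g_n=in^{\gamma-1}\pt_tu_n+n^{\gamma-2}(2t)^{-2}\Delta u_n.
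\end{equation}
As $l$ is bounded in $L^2$, we may increase $q$ so that $a'\le q<2$. By \eqref{conv} and \eqref{Nbd}, there are a subsequence and a function $W$ such that
\begin{equation}\label{limits}
\begin{gathered}
u_n\to v\quad\text{in $L^{a'}(Q)$ and a.e.\ on $(1,2)\times\R^d$},\\
N(u_n)\rightharpoonup W\quad\text{weakly in $L^a(Q)$}.
\end{gathered}
\end{equation}
In particular, $\pt_tu_n\to\pt_tv=0$ and $\Delta u_n\to\Delta v$ in $\D'(Q)$. Since $\gamma\le1$, the right side of \eqref{eqn} tends to zero in $\D'(Q)$.

\subsection{The potential term}
We check that $g_n\to0$ in $L^1(Q)$. Treating the two parts of $V$ separately, we may suppose that $V\in L^\infty_tL^r_x$ with $r\in\{a,b\}$; in both cases $r<\frac2p$. If $r\ge2$, then $Vu$ is bounded in $L^s$, where $\frac1s=\frac12+\frac1r$, and \eqref{scale} gives $\|g_n\|_{L^1(Q)}\le Cn^{\gamma-d/r}$. If $r<2$, then $d\le3$ and $\|Vu\|_1\le C\|u\|_{b'}$, so \eqref{scale} and \eqref{avg} give $\|g_n\|_{L^1(Q)}\le Cn^{\gamma-d/2}$. Both exponents are negative, because $r<\frac2p$ and $p<1$.

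\subsection{The nonlinear term}
By \eqref{limits}, $N(u_n)u_n\to Wv$ in $\D'(Q)$. The limit of \eqref{eqn} is therefore
\[
Wv=0\quad\text{a.e.\ on }Q.
\]
Thus $W=0$ a.e.\ on $E=\{(t,y)\in Q:v(y)\ne0\}$. The pointwise convergence in \eqref{limits} gives $N(v)\le\liminf N(u_n)$ a.e., by continuity for the power and by Fatou's lemma for the convolution. Hence, by Fatou's lemma on $E$,
\[
\int_EN(v)\le\lim_{n\to\infty}\int_EN(u_n)=\int_EW=0.
\]
But $N(v)>0$ a.e.\ on $E$, so $E$ is a null set. As $B$ was arbitrary, $v_+=0$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S:T2}

When $p=1$, the localized wave and the potential may leave a remainder in the limit of \eqref{eqn}. By \eqref{nu} it is singular, so it cannot cancel the function $|\hat v_+|\hat v_+$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Define $v$, $u_n$, $g_n$ as above, now with $\gamma=\frac d2\le1$, and let $S=(1,2)\times\R^d$. We may assume $q\ge1$. Then $u_n\to v$ in $L^1_{\rm loc}(S)$ by \eqref{conv}, and \eqref{eqn} gives, as before,
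\[
G_n:=|u_n|u_n+\mu^{-1}(2t)^\gamma g_n\to0\qtq{in}\D'(S).
\]
We have $(2t)^\gamma|g_n|=|\tilde V(nt)|\,|u_n|$ and $\bigl||u_n|u_n-|v|v\bigr|\le(|u_n|+|v|)|u_n-v|$. Using $|u_n|\le|v|+|u_n-v|$ and Young's inequality, we get
\[
\bigl|G_n-|v|v\bigr|\le\tfrac12|v|^2+C\bigl(|u_n-v|^2+|\tilde V(nt)|^2\bigr).
\]
Here $u_n-v=\tilde l(nt)+o(1)$ in $L^2(S)$. Test $G_n-|v|v$ against $\chi(t)\varphi(y)$, where $\varphi\in C_c^\infty(\R^d)$, $0\le\chi\in C_c^\infty(1,2)$ and $\int\chi=1$. Letting $n\to\infty$ and using \eqref{nu}, we obtain
\[
\Bigl|\int|v|v\,\bar\varphi\,dy\Bigr|\le\frac12\int|v|^2|\varphi|\,dy+C\int|\varphi|\,d\nu',
\]
where $\nu'$ is the image of $\nu$ under $x\mapsto x/2$. Since $C_c^\infty$ is dense in $L^1(|v|^2dy+\nu')$, this inequality holds for every bounded Borel function $\varphi$. Let $Z$ be a Borel set of Lebesgue measure zero that carries $\nu'$. Take $\varphi=v/|v|$ on $\{v\neq0\}\setminus Z$ and $\varphi=0$ elsewhere. The result is $\|v\|_2^2\le\frac12\|v\|_2^2$, so $v_+=0$.
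\end{proof}

\end{document}
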